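# A short proof of the GUE corners limit for $q$-distributed lozenge tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mkrtchyan and Petrov proved that the bottom rows of a $q^{\mathrm{vol}}$-weighted lozenge tiling of a sawtooth domain converge to the GUE corners process. We derive their theorem from one exact identity for a bounded $K\times K$ random matrix, by expanding $\log(1-x)$ to second order. The proof uses no formula for the law of a row, no contour integrals, and no asymptotics of Schur polynomials or matrix integrals. It also proves a corrected form of their conjecture on slower convergence of $q$ to $1$.

## 1. Introduction

### The theorem

An *interlacing array* of depth $N$ is a family of integers $\lambda^k_j$, $1\le j\le k\le N$, with $\lambda^{k+1}_{j+1}\le\lambda^k_j\le\lambda^{k+1}_j$. Arrays with a fixed top row $\lambda^N=\nu$ encode the lozenge tilings of a sawtooth domain. Let $P^N_{q,\nu}$ be the probability measure on these arrays proportional to $q^{\mathrm{vol}}$, where

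$$\mathrm{vol}=|\lambda^1|+\dots+|\lambda^{N-1}|,\qquad |\lambda^k|=\lambda^k_1+\dots+\lambda^k_k .$$

Fix $K\ge1$ throughout. A $K\times K$ GUE matrix of variance $\sigma^2$ is a random Hermitian matrix $H$ such that

$$\mathbb E\,e^{i\operatorname{tr}TH}=e^{-\sigma^2\operatorname{tr}(T^2)/2}\qquad\text{for all Hermitian }T.$$

The *GUE corners process* $\mathsf{GUE}_{K\times K}(\sigma^2)$ is the joint law of the decreasingly ordered eigenvalues of the top-left $k\times k$ corners of $H$, for $1\le k\le K$.

**Theorem 1** (Mkrtchyan–Petrov [MP, Theorem 1.3]). *Let $q=e^{-\gamma/N}$ with $\gamma>0$ fixed. Let $f:[0,1]\to\mathbb R$ be weakly decreasing and nonconstant, with $f(1)=0$. Suppose that $\nu=\nu(N)$ satisfies*

$$\sup_{s\in[0,1]}\bigl|\nu_{\lceil Ns\rceil}/N-f(s)\bigr|=o(N^{-1/2}),\tag{1}$$

*where $\nu_0:=\nu_1$. Put*

$$u=\frac1\gamma\log\frac{\int_0^1e^{\gamma s}\,ds}{\int_0^1e^{\gamma(s-f(s))}\,ds},\qquad 
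\sigma^2=\frac1{(e^\gamma-1)^2}\int_0^1\bigl(e^{2\gamma(u+s-f(s))}-e^{2\gamma s}\bigr)\,ds .$$

*Then $\sigma^2>0$, and under $P^N_{q,\nu}$, as $N\to\infty$,*

$$\Bigl(\frac{\lambda^k_j-uN}{\sqrt N}\Bigr)_{1\le j\le k\le K}\ \Longrightarrow\ \mathsf{GUE}_{K\times K}(\sigma^2).$$

As observed in [MP], the case $\gamma<0$ follows by reflecting the array.

### Previous work

GUE corners limits for tilings go back to Johansson–Nordenstam [JN] and Okounkov–Reshetikhin [OR]. For uniform tilings ($q=1$) of general sawtooth domains, Gorin and Panova [GP] proved the limit using steepest descent asymptotics of Schur polynomials. Novak [N] gave a second proof, using the expansion of the Harish-Chandra–Itzykson–Zuber integral in monotone Hurwitz numbers. Aggarwal and Gorin [AG] extended the uniform result to much more general domains.

For Theorem 1 itself, the only earlier proof I know is that of [MP]. It starts from Petrov's formula [P] for the law of row $K$, a determinant of contour integrals. It then locates the critical points of an action, determines the global shape of a steepest descent contour, and tracks cancellations in the determinant. That route also gives pointwise asymptotics for the probabilities of row $K$, which are not part of the theorem and are not considered here.

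### What is new

We give a proof that needs none of those steps. At no extra cost it yields a more general statement, in which the top row enters only through two power sums. For $q=e^{-\varepsilon}$ put

$$a_j=q^{\nu_j+N-j},\qquad b_j=q^{N-j},\qquad A_r=\varepsilon\sum_{j=1}^Na_j^r,\qquad B_r=\varepsilon\sum_{j=1}^Nb_j^r,$$

$$m=\frac1\varepsilon\log\frac{B_1}{A_1},\qquad \alpha=\frac{A_2}{A_1^2},\qquad\beta=\frac{B_2}{B_1^2}.$$

**Theorem 2.** *Let $\varepsilon=\varepsilon(N)>0$ tend to $0$, and let $\nu=\nu(N)$ have $\nu_N\ge0$. Suppose that $\liminf A_1>0$ and $\alpha-\beta\to\tau^2>0$. Then under $P^N_{q,\nu}$,*

$$\bigl(\sqrt\varepsilon\,(\lambda^k_j-m)\bigr)_{1\le j\le k\le K}\ \Longrightarrow\ \mathsf{GUE}_{K\times K}(\tau^2).$$

The mechanism is easiest to see for $K=1$. Let $\xi_1,\dots,\xi_N$ be independent standard exponential variables, independent of the array. Identity (2) below then says that

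$$q^{\lambda^1_1}\sum_jb_j\xi_j\ \overset{d}{=}\ \sum_ja_j\xi_j .$$

Both sums obey the classical central limit theorem. This explains why $\lambda^1_1$ is asymptotically Gaussian, and why its variance is a difference of two terms.

Several ingredients are known.

- The moment relation (4) and its derivation are due to Gorin and Olshanski [GO, §2.3].
- Olshanski [O, §3] summed that relation using the Cauchy identity. He obtained (2) for $K=1$, and for general $K$ a determinantal formula which he inverted by contour integration.
- Turning a row into a unitarily invariant matrix is an idea from [GP] and [N].
- The passage from row $K$ to the lower rows is the standard one, used in [GP] and [MP].

The new steps are to write the summed relation in the symmetric matrix form (2), and to read off both the law of large numbers and the central limit theorem from one Taylor expansion of it.

## 2. Classical facts used

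Apart from basic probability, we use only the following four facts. For a square matrix $Y$, write $s_\mu(Y)$ for the Schur polynomial evaluated at the eigenvalues of $Y$.

**(F1) Two formulas for Schur polynomials** [M, I.(3.1), I.(5.12)]. For a partition $\nu$ with at most $N$ parts,

$$s_\nu(x_1,\dots,x_N)=\frac{\det[x_i^{\nu_j+N-j}]}{\det[x_i^{N-j}]}=\sum x_1^{w_1}\cdots x_N^{w_N}.$$

The sum is over interlacing arrays with top row $\nu$, and $w_k=|\lambda^k|-|\lambda^{k-1}|$ with $|\lambda^0|=0$.

**(F2) The Cauchy identity** [M, I.(4.3)]. If $K\le N$ and all $|x_jy_i|<1$, then

$$\prod_{j=1}^N\prod_{i=1}^K(1-x_jy_i)^{-1}=\sum_\mu s_\mu(x)s_\mu(y),$$

where $\mu$ runs over partitions with at most $K$ parts.

**(F3) Schur's lemma.** If $U$ is Haar distributed on $U(K)$ and $Y,Z$ are fixed $K\times K$ matrices, then

$$\mathbb E\,s_\mu(ZUYU^*)=s_\mu(Z)s_\mu(Y)/s_\mu(I).$$

Indeed, let $\pi$ be the irreducible polynomial representation with character $s_\mu$. The operator $\mathbb E\,\pi(UYU^*)$ commutes with $\pi(U(K))$, so it is the scalar $s_\mu(Y)/s_\mu(I)$. Multiply by $\pi(Z)$ and take the trace.

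**(F4) Corners of a GUE matrix** [B]. The eigenvalues $x_1>\dots>x_K$ of a GUE matrix are almost surely distinct. Given them, the eigenvalues of its smaller corners are uniformly distributed on the polytope $\mathrm{GT}(x)\subset\mathbb R^{K(K-1)/2}$ of real interlacing arrays with top row $x$.

## 3. An exact identity

Let $0<q<1$, $N\ge K$ and $\nu_N\ge0$. Write $\delta_n=(n-1,\dots,1,0)$, and $q^x=(q^{x_1},\dots,q^{x_n})$ for a vector $x$. Let $U$ be Haar distributed on $U(K)$ and independent of the array. Set

$$L=U\operatorname{diag}\bigl(q^{\lambda^K+\delta_K}\bigr)U^*,\qquad D=U\operatorname{diag}\bigl(q^{\delta_K}\bigr)U^* .$$

The numbers $a_j,b_j$ and the operator norms $\|L\|,\|D\|$ all lie in $(0,1]$.

**Lemma 3.** *For every complex $K\times K$ matrix $Z$ with $\|Z\|<1$,*

$$\mathbb E\prod_{j=1}^N\det(I-b_jZL)^{-1}=\mathbb E\prod_{j=1}^N\det(I-a_jZD)^{-1}.\tag{2}$$

*Proof.* Let $\mu$ be a partition with at most $K$ parts, padded with zeros, and write $\delta=\delta_N$. Since $\mathrm{vol}=\sum_k(N-k)w_k$, (F1) gives

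$$\mathbb E\,q^{\mu_1w_1+\dots+\mu_Kw_K}=\frac{s_\nu(q^{\mu+\delta})}{s_\nu(q^{\delta})}=\frac{s_\mu(q^{\nu+\delta})}{s_\mu(q^{\delta})}=\frac{s_\mu(a)}{s_\mu(b)}.\tag{3}$$

For the middle equality, note that $\Delta(x,y)=\det[q^{x_iy_j}]$ is symmetric in $x$ and $y$, so both sides equal

$$\frac{\Delta(\mu+\delta,\nu+\delta)\,\Delta(\delta,\delta)}{\Delta(\mu+\delta,\delta)\,\Delta(\nu+\delta,\delta)}.$$

Given $\lambda^K$, the first $K$ rows have law $P^K_{q,\lambda^K}$. Applying (3) with $(K,\lambda^K)$ in place of $(N,\nu)$ gives

$$\mathbb E\bigl[q^{\mu_1w_1+\dots+\mu_Kw_K}\bigm|\lambda^K\bigr]=s_\mu(L)/s_\mu(D).$$

Here $s_\mu(D)$ is deterministic. Taking expectations and comparing with (3), we get

$$s_\mu(b)\,\mathbb E\,s_\mu(L)=s_\mu(a)\,s_\mu(D).\tag{4}$$

Multiply by $s_\mu(Z)/s_\mu(I)$ and use (F3):

$$s_\mu(b)\,\mathbb E\,s_\mu(ZL)=s_\mu(a)\,\mathbb E\,s_\mu(ZD).$$

Summing over $\mu$ by (F2) gives (2). Sum and expectation may be interchanged because $s_\mu$ has nonnegative coefficients, so that $|s_\mu(ZL)|$ and $|s_\mu(ZD)|$ are at most $s_\mu(\|Z\|I)$. ∎

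## 4. Proof of Theorem 2

**Step 1: expand the identity.** For every $r\ge1$,

$$A_r\le B_r\le B_1\le\varepsilon/(1-q)=O(1),$$

and $A_1$ is bounded away from $0$. Hence $\alpha$, $\beta$ and the Hermitian matrix

$$M=(B_1/A_1)L=q^{-m}L$$

are uniformly bounded. Also $D=I+O(\varepsilon)$.

Fix a Hermitian matrix $T$, let $0<t\le\sqrt\varepsilon$, and put $Z=itT/A_1$. Then $\|Z\|\le1/2$ for large $N$. The series $-\log\det(I-Y)=\sum_{r\ge1}\operatorname{tr}(Y^r)/r$ gives

$$-\sum_j\log\det(I-b_jZL)=\frac{it}{\varepsilon}\operatorname{tr}(TM)-\frac{\beta t^2}{2\varepsilon}\operatorname{tr}(TMTM)+O(t),$$

$$-\sum_j\log\det(I-a_jZD)=\frac{it}{\varepsilon}\operatorname{tr}T-\frac{\alpha t^2}{2\varepsilon}\operatorname{tr}(T^2)+O(t).$$

Indeed, the terms with $r\ge3$ contribute $O(t^3/\varepsilon)=O(t)$, and replacing $D$ by $I$ costs $O(t)$. These error bounds are deterministic. In each line the first term on the right is purely imaginary and the second is bounded. So (2) becomes

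$$\mathbb E\exp\Bigl(\frac{it}{\varepsilon}\operatorname{tr}\bigl(T(M-I)\bigr)-\frac{\beta t^2}{2\varepsilon}\operatorname{tr}(TMTM)\Bigr)=\exp\Bigl(-\frac{\alpha t^2}{2\varepsilon}\operatorname{tr}(T^2)\Bigr)+O(t).\tag{5}$$

**Step 2: row $K$.** First take $t=\varepsilon$. Then (5) says that $\mathbb E\,e^{i\operatorname{tr}(T(M-I))}\to1$ for every $T$. By Lévy's continuity theorem, $M\to I$ in probability.

Now take $t=\sqrt\varepsilon$. Since $M$ is bounded and tends to $I$ in probability, replacing $\operatorname{tr}(TMTM)$ by $\operatorname{tr}(T^2)$ changes the left side of (5) by $o(1)$. Therefore

$$\mathbb E\exp\Bigl(i\operatorname{tr}\Bigl(T\,\frac{M-I}{\sqrt\varepsilon}\Bigr)\Bigr)\longrightarrow e^{-\tau^2\operatorname{tr}(T^2)/2}.$$

Replacing $T$ by $-T$ and using Lévy's theorem again, we see that $(I-M)/\sqrt\varepsilon$ converges in law to a GUE matrix of variance $\tau^2$. So its decreasingly ordered eigenvalues

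$$y_j=\bigl(1-q^{\lambda^K_j+K-j-m}\bigr)/\sqrt\varepsilon$$

converge jointly to the GUE eigenvalues. The same holds for

$$\sqrt\varepsilon\,(\lambda^K_j-m)=-\frac{\log(1-\sqrt\varepsilon\,y_j)}{\sqrt\varepsilon}-\sqrt\varepsilon\,(K-j),$$

since this differs from $y_j$ by a term tending to $0$ in probability.

**Step 3: the lower rows.** Condition on $\lambda^K=\kappa$, where $\kappa=\kappa(N)$ satisfies

$$x^{(N)}_j:=\sqrt\varepsilon\,(\kappa_j-m)\to x_j,\qquad x_1>\dots>x_K.$$

By Step 2, Skorokhod's representation theorem and (F4), it suffices to show that the rescaled lower rows then converge to the uniform law on $\mathrm{GT}(x)$.

These rows range over the points of a cubic grid of mesh $\sqrt\varepsilon$ lying in $\mathrm{GT}(x^{(N)})$, with weights $q^{|\lambda^1|+\dots+|\lambda^{K-1}|}$. All their entries lie in $[\kappa_K,\kappa_1]$ before rescaling, so the ratio of any two weights is at most

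$$e^{\varepsilon K^2(\kappa_1-\kappa_K)}=1+O(\sqrt\varepsilon).$$

Up to $o(1)$, the conditional mean of a continuous function is thus its plain average over these grid points. The inequalities defining $\mathrm{GT}(x^{(N)})$ converge to those defining $\mathrm{GT}(x)$, which is a bounded polytope with nonempty interior. By convergence of Riemann sums, the grid average tends to the average over $\mathrm{GT}(x)$. ∎

## 5. Proof of Theorem 1

By (1), $\nu_N=o(\sqrt N)$. Subtracting $\nu_N$ from every entry of the array changes neither the hypothesis nor the conclusion, so we may assume $\nu_N=0$. Put

$$\varepsilon=\gamma/N,\qquad g(s)=e^{\gamma(u+s-f(s))},\qquad h(s)=e^{\gamma s}.$$

All integrals in this section are over $[0,1]$. The definition of $u$ says that $\int g=\int h=(e^\gamma-1)/\gamma$.

By (1), uniformly in $s\in(0,1]$,

$$a_{\lceil Ns\rceil}=e^{-\gamma(1+u)}g(s)+o(N^{-1/2}),\qquad b_{\lceil Ns\rceil}=e^{-\gamma}h(s)+O(N^{-1}).$$

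Integrating the first and second powers, we get for $r=1,2$

$$A_r=\gamma e^{-r\gamma(1+u)}\int g^r+o(N^{-1/2}),\qquad B_r=\gamma e^{-r\gamma}\int h^r+O(N^{-1}).$$

So $A_1$ has a positive limit, and

$$m=uN+o(\sqrt N),\qquad \alpha-\beta\to\frac{\gamma}{(e^\gamma-1)^2}\int(g^2-h^2)=\gamma\sigma^2 .$$

Since $\sqrt\varepsilon=\sqrt{\gamma/N}$, Theorem 2 gives the claim once we know that $\sigma^2>0$.

The difference $g-h$ has the sign of the nondecreasing function $u-f$. Hence there is $s_0\in[0,1]$ with $g\le h$ on $[0,s_0)$ and $g\ge h$ on $(s_0,1]$. Using $\int(g-h)=0$, write

$$\int(g^2-h^2)=\int(g-h)\bigl(g+h-g(s_0)-h(s_0)\bigr).$$

Since $g+h$ is strictly increasing, the integrand is nonnegative, and it is positive wherever $f(s)\ne u$ and $s\ne s_0$. That set has positive measure, because $f$ is nonconstant, monotone and, by (1), continuous at $0$ and $1$. Thus $\sigma^2>0$. ∎

## 6. A by-product: slower convergence of $q$ to $1$

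This section is not needed for Theorem 1. Let $q=e^{-\gamma/N}$, where now $\gamma=\gamma(N)\to\infty$ and $\gamma=o(N)$. Conjecture 1.7 of [MP] predicts that if (1) holds and $f'(1)<0$, then the first $K$ rows still converge to the GUE corners process after suitable centering and scaling.

**Corollary 4.** *In this regime, suppose that $f(1)=0$, that $f'(1)=-c$ with $0<c<\infty$, and that*

$$\max_j\,|\nu_j/N-f(j/N)|=o(1/\gamma).\tag{6}$$

*Then there are numbers $u(N)\sim\gamma^{-1}\log(1+c)$ such that*

$$\Bigl(\frac{\lambda^k_j-u(N)N}{\sqrt{cN/(2\gamma)}}\Bigr)_{1\le j\le k\le K}\ \Longrightarrow\ \mathsf{GUE}_{K\times K}(1).$$

*Proof.* Put $\varepsilon=\gamma/N$. By (6), $\nu_N=o(N/\gamma)$, so we may again shift the array to make $\nu_N=0$. With $n=\lfloor t/\varepsilon\rfloor$,

$$A_r=\int_0^\gamma e^{-r\varepsilon(\nu_{N-n}+n)}\,dt .$$

For fixed $t$ we have $\varepsilon n\to t$ and $\varepsilon\nu_{N-n}=\gamma f(1-n/N)+o(1)\to ct$. Once $\varepsilon\le1$, the integrand is at most $e^{1-t}$. Dominated convergence gives $A_r\to1/(r(1+c))$, and in the same way $B_r\to1/r$. Hence $\varepsilon m\to\log(1+c)$ and $\alpha-\beta\to c/2$. Apply Theorem 2 and take $u(N)=m/N$. ∎

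Condition (6) follows from (1) when $\gamma=O(\sqrt N)$, so the conjecture holds in that range. Condition (6) also holds for every $\gamma=o(N)$ if $\nu_j=Nf(j/N)+O(1)$ uniformly in $j$.

In the full range $\gamma=o(N)$, hypothesis (1) alone is not enough. Take

$$f(s)=1-s,\qquad\gamma=N^{3/4},\qquad n=\lfloor N^{1/3}\rfloor,\qquad\nu_j=\max(N-j-n,0).$$

Then (1) holds, and $a_j=b_j$ whenever $N-j\le n$. By (3) with $\mu=(1)$, we have $\mathbb E\,q^{\lambda^1_1}=A_1/B_1\ge1-q^n$. Since $\lambda^1_1$ is a nonnegative integer,

$$\mathbb P(\lambda^1_1\ne0)\le\frac{q^n}{1-q}\longrightarrow0 .$$

So no normalization of $\lambda^1_1$ has a nondegenerate Gaussian limit, and the conjecture needs an extra condition such as (6).

## References

- **[AG]** A. Aggarwal, V. Gorin, *Gaussian unitary ensemble in random lozenge tilings*, Probab. Theory Related Fields 184 (2022). arXiv:2106.07589.
- **[B]** Yu. Baryshnikov, *GUEs and queues*, Probab. Theory Related Fields 119 (2001), 256–274.
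- **[GO]** V. Gorin, G. Olshanski, *A quantization of the harmonic analysis on the infinite-dimensional unitary group*, J. Funct. Anal. 270 (2016). arXiv:1504.06832.
- **[GP]** V. Gorin, G. Panova, *Asymptotics of symmetric polynomials with applications to statistical mechanics and representation theory*, Ann. Probab. 43 (2015). arXiv:1301.0634.
- **[JN]** K. Johansson, E. Nordenstam, *Eigenvalues of GUE minors*, Electron. J. Probab. 11 (2006), 1342–1371.
- **[M]** I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
- **[MP]** S. Mkrtchyan, L. Petrov, *GUE corners limit of $q$-distributed lozenge tilings*, Electron. J. Probab. 22 (2017), 1–24. arXiv:1703.07503. Statement numbers refer to the arXiv version.
- **[N]** J. Novak, *Lozenge tilings and Hurwitz numbers*, J. Stat. Phys. 161 (2015). arXiv:1407.7578.
- **[O]** G. Olshanski, *Extended Gelfand–Tsetlin graph, its $q$-boundary, and $q$-B-splines*, Funct. Anal. Appl. 50 (2016). arXiv:1607.04201.
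- **[OR]** A. Okounkov, N. Reshetikhin, *The birth of a random matrix*, Mosc. Math. J. 6 (2006), 553–566.
- **[P]** L. Petrov, *The boundary of the Gelfand–Tsetlin graph: new proof of Borodin–Olshanski's formula, and its $q$-analogue*, Mosc. Math. J. 14 (2014). arXiv:1208.3443.
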